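\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[centering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{\overleftarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of Telhcirid's theorem on arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reversed primes, arithmetic progressions, bilinear sums.}
\subjclass{Primary: 11A63; Secondary: 11L20, 11N05.}

\begin{document}

\begin{abstract}
We give a short proof of the effective Siegel--Walfisz type theorem
of Bhowmik and Suzuki for primes read backwards.
The proof works in every base $g\ge2$.
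It cuts the digits into three blocks and combines a pointwise Fourier bound
for the middle block with Vaughan's identity,
the Cauchy--Schwarz inequality and Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}

The digits of a prime are expected to behave like those of a random integer,
apart from a few evident constraints.
Mauduit and Rivat~\cite{MR:primes} confirmed this for the sum of digits.
This paper concerns the integer obtained by reading the digits in the opposite order.

Fix a base $g\ge2$. If $n$ has the digits $n_0,\dots,n_{N-1}\in\{0,\dots,g-1\}$
with $n_{N-1}\ne0$, then $n$ and its \emph{digital reverse} are
\[
n=\sum_{0\le i<N}n_ig^i
\quad\text{and}\quad
\rev{n}\coloneqq\sum_{0\le i<N}n_ig^{N-1-i}.
\]
Following Bhowmik and Suzuki~\cite{BS1}, we put
\[
\G_N\coloneqq\{g^{N-1}\le n<g^N : g\nmid n\},
\qquad
\rev{\pi}_N(a,q)\coloneqq\#\{p\in\G_N : \rev{p}\equiv a \ (\mathrm{mod}\ q)\}.
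\]
Two kinds of congruence for $\rev{n}$ translate directly into conditions on $n$.
A congruence modulo a power of $g$ prescribes the leading digits of $n$, and
\begin{equation}\label{eq:congruence}
\rev{n}\equiv g^{N-1}n\pmod{g^2-1}.
\end{equation}
The main theorem says that there is no further bias.

\begin{theorem}\label{thm:main}
Let $g,q\ge2$, $N\ge1$ and $a$ be integers, and let $d\coloneqq(q,(g^2-1)g^N)$. Then
\[
\rev{\pi}_N(a,q)
=\frac{d}{q}\,\rev{\pi}_N(a,d)
+O\biggl(g^N\exp\biggl(-c\,\frac{N}{\log q}\biggr)\biggr).
\]
Both $c\in(0,1)$ and the implied constant can be computed from $g$ alone.
\end{theorem}

This contains Theorem~1.1 of \cite{BS1},
which assumes $g\ge31699$ and $q\le\exp(cN/\log N)$.
(Dropping the second assumption is only cosmetic,
as Chebyshev's bound covers larger $q$.)
Evaluating the main term gives the two corollaries below, whose names come from \cite{BS1}.

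\begin{corollary}[Zsiflaw--Legeis theorem]\label{cor:ZL}
For $g\ge2$ and $1\le q\le\exp(c\sqrt N)$, we have
\[
\rev{\pi}_N(a,q)
=\frac{\rho_g(a,q)}{q}\frac{g^N}{\log g^N}\biggl(1+O\biggl(\frac1N\biggr)\biggr)
+O\bigl(g^N\exp(-c\sqrt N)\bigr)
\]
with effective constants depending only on $g$, where
\[
\rho_g(a,q)\coloneqq
\mathbf{1}_{(a,q,g^2-1)=1}
\biggl(1-\mathbf{1}_{(q,g)\mid a}\frac{(q,g)}{g}\biggr)
\prod_{p\mid(q,g^2-1)}\frac{p}{p-1}.
\]
\end{corollary}

\begin{corollary}[Telhcirid's theorem]\label{cor:T}
Let $g\ge2$ and $q\ge1$. If $(a,q,g^2-1)=1$ and $g\nmid(a,q)$,
then $\rev{p}\equiv a\pmod q$ for infinitely many primes $p$.
\end{corollary}

These statements are known, and the contribution of this paper is the proof.
We know of three earlier ones.
The original proof \cite{BS1} uses the circle method as in Maynard~\cite{Maynard}.
It rests on $L^1$, large sieve and hybrid bounds for a digital Fourier transform,
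together with Vinogradov's estimate, and the $L^1$-bound forces $g$ to be large.
Chourasiya and Johnston~\cite{CJ} refined it to reach $g\ge26000$.
All bases were then treated independently by
Dartyge, Rivat and Swaenepoel~\cite[Theorem~1.4]{DRS}
and by Bhowmik and Suzuki~\cite{BS2}; see \cite{HJ} for a refinement and applications.
Both of these proofs follow the method of \cite{MR:primes},
which needs van der Corput's inequality, a carry propagation lemma
and delicate mean value estimates for the Fourier transform.
The paper \cite{DRS} also proves a Bombieri--Vinogradov type theorem,
which we do not recover.

Our proof uses a single property of $f(n)=e(h\rev{n}/q)$.
If $W$ is a power of $g$, then $f(x+Wy+W^2z)$ factors as $A(x)F(y)B(z)$
for $0\le x,y<W$, and the Fourier transform of $F$ is uniformly small.
Type~I sums then become ternary additive problems,
to which the usual $L^2\times L^\infty\times L^2$ argument applies.
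In a Type~II sum of $f(mn)$, one application of the Cauchy--Schwarz inequality removes $B$,
and fixing $m$ modulo $W$ removes $A$.
As $m$ runs through its residue class,
the middle block of $mn$ runs along a line $u\mapsto x+uy$ modulo $W$.
As $n$ runs modulo $W^2$, \emph{each such line occurs exactly once},
and the mean square over all lines is bounded by Parseval's identity.
None of the tools listed in the previous paragraph is needed,
and the condition $mn<g^N$ does not have to be separated.

Several ideas are borrowed.
The pointwise bound in Section~\ref{sec:Linfty} is the standard argument,
found in \cite{BS1,DMRSS,TP}, with no attempt at good constants.
Discarding the high digits with one variable and the low digits with the other
is due to Mauduit and Rivat.
Their paper \cite{MR:RS}, which derives a prime number theorem
from a carry property and a uniform Fourier bound, is the closest to ours in method;
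see also \cite{MS} for repeated truncations of this kind.
What we have not seen elsewhere is the exact form that the reduction takes
in Lemmas~\ref{lem:L2} and~\ref{lem:II}.
Cutting the sum at the multiples of $W^2$ leaves no exceptional carries,
and a bijection replaces the equidistribution estimates for the middle digits.

\section{Notation}

Throughout, $X\coloneqq g^N$ and $p$ denotes a prime.
All implied constants, and the positive constants $c,c_1$,
are effective and depend at most on $g$. The value of $c$ may change between occurrences.
We write $e(\theta)=\exp(2\pi i\theta)$, $[\theta]$ for the integer part of $\theta$,
and $\|\theta\|$ for its distance to $\Z$.
The indicator of a statement $P$ is $\mathbf{1}_P$.
The functions $\Lambda,\mu,\varphi$ are those of von Mangoldt, M\"obius and Euler,
$\tau$ counts divisors, $\omega$ counts distinct prime factors,
and $*$ is Dirichlet convolution.
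For a finitely supported $F\colon\Z\to\mathbb{C}$, we put
\[
\widehat F(\theta)\coloneqq\sum_{n\in\Z}F(n)e(n\theta).
\]

\section{The \texorpdfstring{$L^\infty$}{L infinity}-bound}\label{sec:Linfty}

We begin by isolating the property of the digital reverse that will be used.

\begin{definition}
Let $\delta>0$ and let $W$ be a power of $g$ with $1<W\le X^{1/3}$.
A function $f\colon\Z_{\ge0}\to\mathbb{C}$ is \emph{$(W,\delta)$-split}
if there are functions $A,F,B$ on $\Z$, of modulus at most $1$ and supported in
$[0,W)$, $[0,W)$, $[0,X/W^2)$ respectively, such that
\[
f(x+Wy+W^2z)=A(x)F(y)B(z)\qquad(0\le x,y<W,\ z\ge0)
\]
and $|\widehat F(\theta)|\le\delta W$ for all real $\theta$.
\end{definition}

Such a function has modulus at most $1$ and vanishes for $n\ge X$.

\begin{lemma}[$L^\infty$-bound]\label{lem:Linfty}
Suppose that $q\nmid(g^2-1)g^Nh$.
Let $f(n)=e(h\rev{n}/q)$ if $n\in\G_N$ and $(n,g)=1$, and let $f(n)=0$ otherwise.
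There is a $\delta\in[X^{-1/2},1]$ with $\delta\ll\exp(-cN/\log q)$ such that
$f$ is $(W,\delta)$-split for every power $W$ of $g$ in $[X^{1/16},X^{1/3}]$.
\end{lemma}

\begin{proof}
Let $W=g^k$. On $[0,X)$, the function $f$ is a product of functions of the single digits,
since its support is given by $(n_0,g)=1$ and $n_{N-1}\ne0$.
Grouping the positions $i<k$, $k\le i<2k$ and $i\ge2k$ gives $A$, $F$ and $B$, with
\[
\widehat F(\theta)=\prod_{0\le i<k}\ \sum_{0\le b<g}e(b\xi_i),
\qquad
\xi_i\coloneqq\frac hq\,g^{N-1-k-i}+\theta g^i.
\]
For $0\le i\le k-2$, the number
\[
\beta_i\coloneqq g\xi_i-\xi_{i+1}=\frac hq\,(g^2-1)g^{N-2-k-i}
\]
lies in $\frac1q\Z\setminus\Z$ by hypothesis, so that $\|\beta_i\|\ge1/q$.

Let $J\coloneqq2+\lceil\log q/\log g\rceil\ll\log q$.
We claim that among any $J$ consecutive indices $j\le i<j+J$ in $[0,k)$,
one satisfies $\|\xi_i\|\ge1/(4g^2)$.
Otherwise $\|\beta_i\|<1/(2g)$ for $j\le i\le j+J-2$.
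As $\beta_i=g\beta_{i+1}$, this gives
$\|\beta_j\|=g^{J-2}\|\beta_{j+J-2}\|\ge1$, which is absurd.
For an index as in the claim,
\[
\biggl|\sum_{0\le b<g}e(b\xi_i)\biggr|
\le g-2+|1+e(\xi_i)|
\le g-2+2\cos\frac{\pi}{4g^2}\eqqcolon\kappa g,
\]
where $\frac12<\kappa<1$.
Hence $|\widehat F(\theta)|\le\kappa^{[k/J]}W$.
Since $k\ge N/16$, we may take $\delta=\kappa^{[N/(16J)]}$.
\end{proof}

\section{The \texorpdfstring{$L^2$}{L2}-bound}

The next lemma bounds the mean square over all lines modulo $W$.
Its proof consists of three applications of Parseval's identity.

\begin{lemma}[$L^2$-bound]\label{lem:L2}
Let $F$ be supported in $[0,W)$ with $|F|\le1$ and $|\widehat F|\le\delta W$, and put
\[
D(x,t)\coloneqq\sum_{w\equiv x\ (\mathrm{mod}\ W)}F(w+t)\overline{F(w)}
\qquad(x,t\in\Z).
\]
For any $I\subseteq\{0,\dots,W-1\}$ and any integers $v$ and $s\ne0$, we have
\[
\sum_{x,y\bmod W}\biggl|\sum_{u\in I}D(x+uy,v+us)\biggr|^2\le\tau(W)\delta^2W^4.
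\]
\end{lemma}

\begin{proof}
Fourier inversion modulo $W$ gives
\[
D(x,t)=\frac1W\sum_{j\bmod W}C(j,t)e\Bigl(\frac{jx}W\Bigr),
\qquad
C(j,t)\coloneqq\sum_{w\in\Z}F(w+t)\overline{F(w)}e\Bigl(-\frac{jw}W\Bigr).
\]
Since $\sum_tC(j,t)e(t\theta)=\widehat F(\theta)\overline{\widehat F(\theta+j/W)}$,
Parseval's identity in $t$ shows that
\begin{equation}\label{eq:C}
\sum_{t\in\Z}|C(j,t)|^2
\le\delta^2W^2\int_0^1|\widehat F(\theta)|^2\,d\theta\le\delta^2W^3.
\end{equation}
By Parseval's identity in $x$, the sum to be estimated equals
\[
\frac1W\sum_{j\bmod W}\ \sum_{y\bmod W}
\biggl|\sum_{u\in I}C(j,v+us)e\Bigl(\frac{ujy}W\Bigr)\biggr|^2.
\]
The map $y\mapsto jy$ takes each value modulo $W$ at most $(j,W)$ times.
By Parseval's identity once more, the last expression is therefore at most
\[
\sum_{j\bmod W}(j,W)\sum_{u\in I}|C(j,v+us)|^2.
\]
The integers $v+us$ are distinct, so \eqref{eq:C} bounds the inner sum.
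Finally $\sum_{j\bmod W}(j,W)\le W\tau(W)$,
as each divisor of $W$ contributes at most $W$.
\end{proof}

\section{Type I sums}

\begin{lemma}[Type I estimate]\label{lem:I}
Let $f$ be $(W,\delta)$-split.
For $1\le m\le W$ with $(m,g)=1$, and any $T\ge0$, we have
\[
\sum_{\substack{\ell\ge T\\ m\mid\ell}}f(\ell)\ll\frac{\delta X+W^2}{m}.
\]
\end{lemma}

\begin{proof}
Moving $T$ to a multiple of $W^2$ costs $O(W^2/m)$.
The condition $\ell\ge T$ can then be absorbed into $B$, and the sum becomes
\[
\frac1m\sum_{b\bmod m}
\widehat A\Bigl(\frac bm\Bigr)\widehat F\Bigl(\frac{bW}m\Bigr)\widehat B\Bigl(\frac{bW^2}m\Bigr).
\]
If $|H|\le1$ and $H$ is supported on $Y\ge m$ consecutive integers, then
\[
\frac1m\sum_{b\bmod m}\Bigl|\widehat H\Bigl(\frac bm\Bigr)\Bigr|^2
=\sum_{x\equiv x'\ (\mathrm{mod}\ m)}H(x)\overline{H(x')}\le\frac{2Y^2}m.
\]
This applies to $A$ and to $B$, because $m\le W\le X/W^2$
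and $b\mapsto bW^2$ permutes the residues modulo $m$.
By the Cauchy--Schwarz inequality, our sum has modulus at most
$\delta W\cdot\frac2m\cdot W\cdot\frac{X}{W^2}=2\delta X/m$.
\end{proof}

\section{Type II sums}

\begin{lemma}[Type II estimate]\label{lem:II}
Let $f$ be $(W,\delta)$-split, let $1\le M\le X^{1/2}$,
and suppose that $R\coloneqq W^2/M\ge2$. For any $|b_n|\le1$, the sum
\[
S\coloneqq\sum_{\substack{M\le m<2M\\(m,g)=1}}\biggl|\sum_{n\ge1}b_nf(mn)\biggr|
\]
satisfies $S^2\ll X^2\bigl(R^{-1}+R^3\tau(W)^{1/2}\delta\bigr)$.
\end{lemma}

\begin{proof}
Put $L\coloneqq X/M\ge M$. We may suppose that $b_n=0$ for $n>L$.
The variable $m$ always runs over the range in the statement.

\emph{The high block.}
Let $A^*$ be the extension of $A$ from $[0,W)$ to a function of period $W$. Then
\[
f(\ell)=A^*(\ell)\sum_{z\in\Z}B(z)F([\ell/W]-Wz),
\]
where only $z=[\ell/W^2]$ can contribute.
There are $O(MX/W^2)=O(X/R)$ pairs $(m,z)$ with $B(z)\ne0$,
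so the Cauchy--Schwarz inequality gives
\[
S^2\ll\frac XR\sum_m\sum_{z\in\Z}
\biggl|\sum_nb_nA^*(mn)F([mn/W]-Wz)\biggr|^2.
\]
Expand the square. The diagonal terms contribute $O(ML)=O(X)$ to the double sum.
The terms $n$ and $n+s$ can be non-zero for the same $z$ only if $m|s|<W^2$,
which forces $|s|<R$.
The sum over $z$ produces the function $D$ of Lemma~\ref{lem:L2}, and we obtain
\begin{equation}\label{eq:S}
S^2\ll\frac XR\biggl(X+\sum_{1\le s<R}S_s\biggr),
\end{equation}
where
\[
S_s\coloneqq\sum_{n\le L}\biggl|\sum_mA^*(m(n+s))\overline{A^*(mn)}\,
D\biggl(\Bigl[\frac{mn}W\Bigr],
\Bigl[\frac{m(n+s)}W\Bigr]-\Bigl[\frac{mn}W\Bigr]\biggr)\biggr|.
\]

\emph{The low block.}
Write $m=r+Wu$ with $0\le r<W$ and $(r,W)=1$.
For each $r$, the variable $u$ runs over a set $I_r$,
which lies in $\{0,\dots,W-1\}$ because $2M\le W^2$.
The factors $A^*$ do not depend on $u$. Moreover
\[
\Bigl[\frac{mn}W\Bigr]=\Bigl[\frac{rn}W\Bigr]+un
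\quad\text{and}\quad
\Bigl[\frac{m(n+s)}W\Bigr]-\Bigl[\frac{mn}W\Bigr]=v+us,
\]
where $v=[r(n+s)/W]-[rn/W]$ lies in $\{0,\dots,s\}$ and does not depend on $u$ either.
Summing over all possible values of $v$, we get
\begin{equation}\label{eq:Ss}
S_s\le\sum_{\substack{0\le r<W\\(r,W)=1}}\ \sum_{0\le v\le s}\ \sum_{n\le L}
\biggl|\sum_{u\in I_r}D([rn/W]+un,v+us)\biggr|.
\end{equation}

\emph{The middle block.}
If $n=y+Wn'$, then $[rn/W]=[ry/W]+rn'$. As $(r,W)=1$, it follows that
\[
n\longmapsto([rn/W],n)
\quad\text{is a bijection from $\Z/W^2\Z$ onto $(\Z/W\Z)^2$}.
\]
By Lemma~\ref{lem:L2} and the Cauchy--Schwarz inequality,
any $W^2$ consecutive values of $n$ thus contribute at most $\tau(W)^{1/2}\delta W^3$
to the sum over $n$ in \eqref{eq:Ss}.
Since $W^2=RM\le RL$, the range $n\le L$ is covered by $O(RL/W^2)$ such intervals.
Therefore, for $s<R$,
\[
S_s\ll W\cdot R\cdot\frac{RL}{W^2}\cdot\tau(W)^{1/2}\delta W^3
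=R^3\tau(W)^{1/2}\delta X.
\]
Together with \eqref{eq:S}, this proves the lemma.
\end{proof}

\section{Sums over primes}

\begin{proposition}\label{prop:primes}
Let $N\ge72$ and $X^{-1/2}\le\delta\le1$.
Suppose that $f$ is supported on the integers coprime to $g$ and is
$(W,\delta)$-split for every power $W$ of $g$ in $[X^{1/16},X^{1/3}]$. Then
\[
\sum_pf(p)\ll\delta^{1/8}XN^K,
\qquad K\coloneqq2+\omega(g)/4.
\]
\end{proposition}

\begin{proof}
We first prove this bound for $\sum_n\Lambda(n)f(n)$.
Let $U\coloneqq X^{1/8}$, and let the subscripts $\le$ and $>$ restrict a function
to $n\le U$ and to $n>U$.
Expanding $\Lambda_>=(\mu_\le+\mu_>)*\Lambda_>*1$ with the help of $\Lambda*1=\log$
gives Vaughan's identity~\cite{Vaughan}
\[
\Lambda=\Lambda_\le+\mu_\le*\log-(\mu_\le*\Lambda_\le)*1+\mu_>*(\Lambda_>*1).
\]
Both functions in parentheses are bounded in modulus by $\log$.
The first term contributes $O(UN)$, which is acceptable since $\delta^{1/8}X\ge X^{15/16}$.

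In the second term we write $\log n=\int_1^n dt/t$.
The second and third terms then contribute
\[
\ll N\sum_{\substack{m\le U^2\\(m,g)=1}}\sup_{t\ge1}\biggl|\sum_{n\ge t}f(mn)\biggr|
\ll\delta XN^2.
\]
Here we used Lemma~\ref{lem:I} with the least power $W\ge X^{1/4}$ of $g$,
for which $W\le X^{1/3}$ and $W^2\ll\delta X$.

In the fourth term, both variables exceed $U$ and their product is less than $X$.
Split the sum according to whether the argument of $\mu_>$ is at most $X^{1/2}$.
Call this argument $m$ if it is, and call the other variable $m$ if it is not.
In both parts $U<m\le X^{1/2}$.
The contribution is thus bounded by $\log X$ times a total of $O(N)$ sums $S$
as in Lemma~\ref{lem:II}, with $U\le M\le X^{1/2}$.
For each of them, let $W$ be the least power of $g$ with $W^2\ge2\delta^{-1/4}M$. Then
\[
X^{1/8}\le W^2\le2g^2X^{5/8}\le X^{2/3},
\qquad 2\le R\asymp\delta^{-1/4},
\qquad \tau(W)\ll N^{\omega(g)},
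\]
and Lemma~\ref{lem:II} gives $S\ll\delta^{1/8}XN^{\omega(g)/4}$.
This proves the bound for $\sum_n\Lambda(n)f(n)$.

It remains to remove the weight.
Let $W_0$ be the largest power of $g$ not exceeding $X^{1/3}$.
If $W_0^2\mid T$, then $f(n)\mathbf{1}_{n<T}$ satisfies the same hypotheses as $f$,
since the cut-off changes only $B$.
Rounding an arbitrary $T$ to such a multiple, and discarding the higher prime powers,
costs $O(X^{2/3}N)$. Hence $\sum_{p<T}f(p)\log p\ll\delta^{1/8}XN^K$ uniformly in $T$,
and partial summation finishes the proof.
\end{proof}

\section{Proof of the main theorem and corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion is trivial for bounded $N$, so let $N\ge72$.
Every prime in $\G_N$ is then coprime to $g$. We have
\[
\rev{\pi}_N(a,q)=\frac1q\sum_{h\bmod q}e\Bigl(-\frac{ha}q\Bigr)
\sum_{p\in\G_N}e\Bigl(\frac{h\rev{p}}q\Bigr).
\]
The residues $h$ with $q\mid(g^2-1)g^Nh$ are the multiples of $q/d$,
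and they contribute exactly $\frac dq\rev{\pi}_N(a,d)$.
Let $E$ be the contribution of the others.
Lemma~\ref{lem:Linfty} and Proposition~\ref{prop:primes} give
\[
E\ll XN^K\exp(-cN/\log q).
\]
We also have $|E|\le\pi(X)\ll X/N$ by Chebyshev's bound.
Multiplying the first estimate by the $K$-th power of the second, we find
$|E|^{K+1}\ll X^{K+1}\exp(-cN/\log q)$, and the theorem follows.
\end{proof}

The corollaries are deduced as in \cite{BS1}.
We need the prime number theorem for bounded moduli \cite[Chapter~11]{MV}:
if $k\le g^2$ and $(b,k)=1$, the number of primes $p\le x$ with $p\equiv b\pmod k$ is
$\operatorname{li}(x)/\varphi(k)+O(x\exp(-c\sqrt{\log x}))$ for $x\ge2$.

\begin{proof}[Proof of Corollary~\ref{cor:ZL}]
For $q=1$ this is the prime number theorem, so let $q\ge2$.
The error term of Theorem~\ref{thm:main} is acceptable,
and we have to evaluate $\rev{\pi}_N(a,d)$.
Write $d=q_1q_2$ with the coprime factors $q_1=(q,g^2-1)$ and $q_2=(q,g^N)$.
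By \eqref{eq:congruence}, the condition modulo $q_1$ reads $p\equiv g^{N-1}a\pmod{q_1}$.
Only $O(1)$ primes satisfy it if $(a,q_1)>1$, so suppose that $(a,q_1)=1$.

Let $\nu\coloneqq[\log q/\log2]$. Then $q_2\mid g^\nu$, and $1\le\nu\le N$ if $c$ is small.
The admissible residues $v$ of $\rev{p}$ modulo $g^\nu$ are those with
$v\equiv a\pmod{q_2}$ and $g\nmid v$. Their number is
\[
\frac{g^\nu}{q_2}\biggl(1-\mathbf{1}_{(q,g)\mid a}\frac{(q,g)}g\biggr).
\]
Each $v$ fixes the $\nu$ leading digits of $p$,
that is, it places $p$ in a subinterval of $[g^{N-1},g^N)$ of length $g^{N-\nu}$.
This subinterval contains
\[
\frac{g^{N-\nu}}{\varphi(q_1)\log g^N}\biggl(1+O\biggl(\frac1N\biggr)\biggr)
+O\bigl(g^N\exp(-c_1\sqrt N)\bigr)
\]
primes in the required class modulo $q_1$.
If $c$ is small enough, then $g^\nu\le\exp(\frac12c_1\sqrt N)$.
Summing over $v$ and multiplying by $q_1q_2/q$ gives the stated formula.
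\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
The hypotheses give $\rho_g(a,q)>0$. Let $N\to\infty$ in Corollary~\ref{cor:ZL}.
\end{proof}

\end{document}
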